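# A short proof of Perko's conjectures for the Bogdanov–Takens system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasull, Giacomini, Pérez-González and Torregrosa proved global bounds for the saddle-loop curve of the Bogdanov–Takens system, and with them two conjectures of Perko. Their proof relies on extensive computer algebra. We give a self-contained proof that can be checked by hand. It also improves their upper bounds and replaces their error term $o(1/m)$ by an explicit exponentially small one.

## 1. Introduction

Consider the Bogdanov–Takens system

$$\dot x=y,\qquad \dot y=-m^2+by+x^2+xy,\qquad m>0. \tag{1}$$

For each $m$ there is a value $b=b^*(m)$ at which (1) has a homoclinic loop to the saddle $(m,0)$. The system has a limit cycle exactly when $b^*(m)<b<m$; see [6, 7].

**Previous results.** Perko [7] showed that $b^*$ is analytic, that $\max(-m,m-1)<b^*(m)<m$, and that $b^*(m)=5m/7+O(m^2)$ as $m\to0$. He conjectured that $b^*(m)=m-1+O(m^{-1/2})$ as $m\to\infty$, and that $b^*(m)>\max(5m/7,m-1)$ for all $m$. Gasull, Giacomini and Torregrosa [4] computed three more terms of the expansion at $m=0$.

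Gasull, Giacomini, Pérez-González and Torregrosa settled both conjectures. Their main results [3, Theorems 1 and 2] are

$$b^*(m)=m-1+o(1/m)\qquad(m\to\infty) \tag{2}$$

and

$$\max\Big(\frac{5m}7,\,m-1\Big)<b^*(m)<\min\left(\frac{(5+\frac{37}{12}m)\,m}{7+\frac{37}{12}m},\ m-1+\frac{25}{7m}\right). \tag{3}$$

Hayashi [5] later revisited the region without limit cycles, using the Bendixson–Dulac criterion.

The proof in [3] is the only proof of (2) and (3) that I know. Its lower bound uses algebraic loops of degrees 4 and 6, and already the quartic case needs Sturm sequences of resultants of degree up to 438. Its upper bounds use a parameter curve of degree 25 with 257 monomials, and a further loop made of three algebraic arcs.

**Theorem.** *If (1) has a homoclinic loop to $(m,0)$, then*

$$\max\Big(\frac{5m}7,\,m-1\Big)<b<\min\left(\frac{(5+3m)\,m}{7+3m},\ m-1+\frac{7}{2m}\right). \tag{4}$$

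*If moreover $m\ge7$, then*

$$0<b-(m-1)<2e^{-1/2}\,e^{-2m/15}. \tag{5}$$

The quantity $(5+\beta m)/(7+\beta m)$ increases with $\beta$. Since $3<37/12$ and $7/2<25/7$, (4) implies (3). Clearly (5) implies (2).

**What is new.** The main contribution is the proof, although the upper bounds in (4) and (5) also improve on [3]. We blow up the saddle, so that the loop becomes a connection between two equilibria. It can then be compared with graphs of functions of one variable, and Möbius test functions suffice. The hardest polynomial inequalities that occur are settled by the discriminant of a quadratic. We use no earlier result about (1), not even the uniqueness of the limit cycle or the theory of rotated vector fields.

**Borrowed ideas.** Comparison with curves without contact is the method of [3, 4], and [4] applies it to rational graphs for a heteroclinic problem in another quadratic family. In Section 5 we choose a polynomial in the velocity so that a remainder depends only on the position. This device is familiar from the Dulac functions of Cherkas [1]; see also [2]. Section 6 uses the classical Lotka–Volterra first integral.

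## 2. Blowing up the saddle

Assume from now on that (1) has a homoclinic loop. Put

$$a=2m,\qquad k=m+b,\qquad c=m-b,\qquad \delta=b-m+1,$$

so that $a=k+c$ and $c+\delta=1$. In the variables $w=m-x$ and $v=-y$, the system is

$$\dot w=v,\qquad \dot v=w(a-w)+(k-w)v. \tag{6}$$

The loop is a nonconstant solution $(w(t),v(t))$ that tends to $(0,0)$ as $t\to\pm\infty$.

Where $w>0$, put $s=1+v/w$. Then

$$\dot w=w(s-1),\qquad \dot s=P(s)-ws, \tag{7}$$

where

$$P(s)=-s^2+(k+2)s-\delta=s(a+1-s)+\delta(s-1). \tag{8}$$

Since $P(1)=a>0$, the polynomial $P$ has real roots $s_-<1<s_+$. They satisfy $s_-+s_+=k+2$ and $s_-s_+=\delta$. The eigenvalues of the saddle of (6) are $s_\pm-1$, with eigenvectors $(1,s_\pm-1)$.

**Lemma 1.** *After a time shift, the loop has the following properties.*

1. *$w>0$ for all $t$. Also $s>1$ for $t<0$, and $s<1$ for $t>0$.*
2. *$s\to s_+$ as $t\to-\infty$, and $s\to s_-$ as $t\to+\infty$.*
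3. *$\delta>0$, and $0<s_-<s<s_+$ for all $t$.*

*Proof.* (1) At a critical point of $w(t)$ we have $\ddot w=w(a-w)$, which is nonzero because the orbit contains no equilibrium. So every local minimum of $w$ has $0<w<a$. Since $w\to0$ at both ends, it follows that $w>0$.

Every local maximum therefore lies on the half-line $\{v=0,\ w>a\}$, which the flow crosses transversally and always in the same direction. The loop together with the saddle is a Jordan curve, so two crossings adjacent on this half-line would have opposite directions. Hence $w$ has exactly one local maximum and no other critical point. We place the maximum at $t=0$.

(2) The separatrices are tangent to the eigenvectors.

(3) Suppose $\delta\le0$. On the line $s=0$ we have $\dot s=-\delta\ge0$, and this line is invariant if $\delta=0$. So $s$ stays positive. Its limit $s_-=\delta/s_+\le0$ must then be $0$, and so $\delta=0$. But now $\dot s=s(a+1-s-w)>0$ for large $t$, which contradicts $s\to0$. Thus $\delta>0$ and $s_->0$.

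By (7), $\dot s<0$ whenever $s\ge s_+$ or $0<s\le s_-$. So an orbit with $s\ge s_+$ at some time cannot tend to $s_+$ in backward time. Likewise, an orbit that reaches $s=s_-$ cannot tend to $s_-$ in forward time. ∎

We write $\ell=w(0)=\max w$. Note that $s(0)=1$.

## 3. A comparison lemma

We use the following elementary identity twice. If $\dot F=\lambda F+M$ along the loop, then

$$\frac{d}{dt}(\rho F)=\rho M,\qquad\text{where }\ \rho(t)=\exp\Big(-\int_0^t\lambda\Big). \tag{9}$$

For a positive $C^1$ function $U$ on $[s_-,s_+]$, define

$$\mathcal L[U]=P\,\frac{U'}{1+U}+\frac\delta s-s+\frac{s-1}{U}.$$

**Lemma 2.**

(a) *$\mathcal L[U]$ has a zero in $(s_-,s_+)$.*

(b) *If $\mathcal L[U]\ge0$ on $[1,s_+)$, then $\ell\ge(1+U(1))\,a$.*

*Proof.* Let $W=(1+U)P/s$, which is positive on $(s_-,s_+)$. Since $P'-P/s=\delta/s-s$, on this interval

$$\mathcal L[U]=\frac{PW'}{W}+\frac{s-1}U .$$

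Put $F=w-W(s)$ and $\lambda=s-1+sW'(s)$. Using (7) and $sW-P=UP$, we get

$$\dot F=\lambda F+(s-1)W+UPW'=\lambda F+UW\mathcal L[U].$$

At $s=s_\pm$ we have $sW'=\mp(1+U)(s_+-s_-)$, while $|s_\pm-1|<s_+-s_-$. So $\lambda$ has a negative limit as $t\to-\infty$ and a positive limit as $t\to+\infty$. Hence $\rho\to0$ exponentially at both ends. As $F$ is bounded, (9) gives

$$\int_{-\infty}^{\infty}\rho\,UW\mathcal L[U]\,dt=0,\qquad \int_{-\infty}^{0}\rho\,UW\mathcal L[U]\,dt=\ell-(1+U(1))\,a .$$

Since $\rho\,UW>0$ along the loop, both claims follow. ∎

## 4. The lower bound

**Proposition 3.** *We have $c>0$ and $k>6c$.*

*Proof.* For $U=s/(s+\delta)$ we have $U'>0$ and $\mathcal L[U]=PU'/(1+U)-c$. So Lemma 2(a) gives $c>0$.

Now suppose $k\le6c$. Then $k+2\le8-6\delta$, so on $(s_-,s_+)$

$$0<P\le P_0:=-s^2+(8-6\delta)s-\delta .$$

Take

$$U=\frac{1+27s}{8+18\delta+30s}.$$

With $A=4+9\delta+15s$ and $B=3+6\delta+19s$, direct calculation gives

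$$\frac{U'}{1+U}=\frac{31+81\delta}{AB}$$

and

$$\frac\delta s-s+\frac{s-1}U=\frac{3s^3+(18\delta-23)s^2+(9\delta-8)s+\delta}{s(1+27s)}=-\frac{(1+3s)P_0}{s(1+27s)}.$$

Therefore

$$\mathcal L[U]\le-\frac{P_0\,C}{s(1+27s)AB},\qquad\text{where }\ C=(1+3s)AB-(31+81\delta)\,s(1+27s).$$

To find the sign of $C$, use $c+\delta=1$ to write

$$A=\delta(13+15s)+c(4+15s),\qquad B=\delta(9+19s)+c(3+19s),$$

$$31+81\delta=112\delta^2+143c\delta+31c^2 .$$

Collecting the coefficients of $\delta^2$, $c\delta$ and $c^2$ gives

$$\begin{aligned}C={}&9\delta^2\,(s-1)^2(13+95s)\\&+c\delta\,\big[75+9s(65-198s+190s^2)\big]\\&+c^2\,\big[12+9s(14-21s+95s^2)\big].\end{aligned}$$

The quadratics in the last two lines are positive, because $99^2<65\cdot190$ and $21^2<4\cdot14\cdot95$. Since $c,\delta,s>0$, we get $C>0$. So $\mathcal L[U]<0$ on $(s_-,s_+)$, contradicting Lemma 2(a). ∎

*Remark.* The test function is found as follows. Requiring $\delta/s-s+(s-1)/U$ to vanish at both roots of $P_0$ leaves a one-parameter family of Möbius functions. The remaining parameter is chosen so that, in the limiting case $\delta=1$, the cubic $C$ has a double zero at $s=1$.

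## 5. The upper bound for $m\le7$

**Proposition 4.** *If $a\le14$, then $c>2a/(14+3a)$.*

*Proof.* By Proposition 3, $0<k<a\le14$. So $\varepsilon=1/(k+7)$ lies in $(1/21,1/7)$. Write $g=w(a-w)$ and $f=k-w$, so that $\dot v=g+fv$. Define

$$S=kw-\frac{1+\varepsilon}2w^2,\qquad G=aw^2-\frac{2-k\varepsilon}3w^3-\frac{\varepsilon(1+\varepsilon)}8w^4,\qquad \lambda=k-(1-\varepsilon)w .$$

These are chosen so that $\lambda=2f-S'$ and $G'=2g+S(f-S')$. For $F=v^2-Sv-G$, system (6) then gives

$$\dot F=(2f-S')v^2+(2g-Sf-G')v-Sg=\lambda F+M,\qquad M=\lambda G-Sg .$$

Along the loop $v/w$ is bounded, so $F=O(w^2)$. With $\rho$ as in (9),

$$\frac d{dt}\log(\rho w^2)=2(s-1)-\lambda\ \longrightarrow\ \pm(s_+-s_-)\qquad(t\to\mp\infty).$$

Hence $\rho F\to0$ at both ends, and (9) yields

$$\int_{-\infty}^\infty\rho M\,dt=0. \tag{10}$$

Multiplying out $M=\lambda G-Sg$, we find

$$\frac M{w^3}=\frac{k(1+k\varepsilon)}3-\frac{a(1-3\varepsilon)}2+\Big(\frac{1-7\varepsilon}6-\frac{k\varepsilon(11-5\varepsilon)}{24}\Big)w+\frac{\varepsilon(1-\varepsilon^2)}8w^2 .$$

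Now substitute $a=k+c$, together with $1+k\varepsilon=\varepsilon(2k+7)$, $\ 1-3\varepsilon=\varepsilon(k+4)$ and $1-7\varepsilon=\varepsilon k$. This gives

$$\frac{24M}{\varepsilon w^3}=4\big[2k-3c(k+4)\big]+\big[4k^2-(7-5\varepsilon)kw+3(1-\varepsilon^2)w^2\big].$$

The second bracket is positive for all $w$, because its discriminant is

$$k^2(1-70\varepsilon+73\varepsilon^2)<k^2(1-59\varepsilon)<0 .$$

By (10), the first bracket must be negative. Thus $2k<3c(k+4)<3c(a+4)$. Adding $2c$ gives $2a<c(3a+14)$. ∎

## 6. The upper bound for $m\ge7$

**Proposition 5.** *If $a\ge14$, then $\delta<2e^{-1/2}e^{-a/15}<7/a$.*

*Proof.* We first show that $\ell\ge3a/2$. For $U=2s/(3s+1)$,

$$\mathcal L[U]=\frac{2P}{(3s+1)(5s+1)}+\frac{(s-1)^2}{2s}+\frac\delta s-\frac1s .$$

On $[1,s_+)$ the first three terms are nonnegative. If $s\ge3$, the second term exceeds $1/s$. If $1\le s\le3$, then $P\ge12s$ by (8), and $(3s+1)(5s+1)\le24s^2$, so the first term is at least $1/s$. Hence $\mathcal L[U]\ge0$ on $[1,s_+)$, and Lemma 2(b) gives $\ell\ge3a/2$.

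Next consider the Lotka–Volterra function $\Phi=w^{a+1}e^{-w}\,se^{-s}$. By (7) and (8),

$$\dot\Phi=(s-1)\Big(a+1-\frac Ps\Big)\Phi=w^ae^{-w}\,h(s)\,\dot w,\qquad h(s)=e^{-s}\big(s^2+\delta(1-s)\big). \tag{11}$$

Put $\delta_0=\min(\delta,1/2)$. The function $e^{-s}(2s^2+1-s)$ has derivative $e^{-s}(2s-1)(2-s)$, so its minimum on $[0,1]$ is at $s=1/2$. Therefore

$$h(s)\ge \delta_0\,e^{-s}(2s^2+1-s)\ge \delta_0\,e^{-1/2}\qquad(0\le s\le1).$$

For $t\ge0$ we have $0<s\le1$, and $w$ decreases from $\ell$ to $0$. Integrating (11) over $t\ge0$ gives

$$\ell^{a+1}e^{-\ell-1}=\Phi\big|_{t=0}\ \ge\ \delta_0\,e^{-1/2}\int_0^\ell w^ae^{-w}\,dw .$$

Substitute $w=\ell u$, use $\ell\ge3a/2$, and apply Jensen's inequality on $[1/2,1]$:

$$\frac{e^{-1/2}}{\delta_0}\ \ge\int_0^1u^ae^{\ell(1-u)}\,du\ \ge\int_{1/2}^1e^{a\left(\log u+\frac32(1-u)\right)}du\ \ge\ \frac12\,e^{a(\log2-5/8)} .$$

Here $\log2-5/8=0.068\ldots>1/15$. Also $e^{a/15}\ge ea/15$ and $30e^{-3/2}=6.69\ldots<7$. It follows that

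$$\delta_0<2e^{-1/2}e^{-a/15}\le\frac{30e^{-3/2}}a<\frac7a\le\frac12 .$$

In particular $\delta_0<1/2$, so $\delta_0=\delta$. ∎

## 7. Proof of the Theorem

The inequality $\delta>0$ of Lemma 1 says that $b>m-1$. The inequality $k>6c$ of Proposition 3 says that $b>5m/7$.

For the upper bound in (4), note that

$$\Big(m-1+\frac7{2m}\Big)-\frac{(5+3m)\,m}{7+3m}=\frac{(7-m)(7+2m)}{2m(7+3m)} .$$

So the minimum in (4) is its first entry when $m\le7$, and its second entry when $m\ge7$.

For $m\le7$, Proposition 4 gives

$$b=m-c<m-\frac{2m}{7+3m}=\frac{(5+3m)\,m}{7+3m}.$$

For $m\ge7$, Proposition 5 gives

$$b-(m-1)=\delta<2e^{-1/2}e^{-2m/15}<\frac7{2m}.$$

This proves (4) and (5), and with them (2), (3) and both of Perko's conjectures stated in Section 1. ∎
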